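\documentclass[11pt,fleqn,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Uniform determinantal representations via Horner's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boralevi, van Doornmalen, Draisma, Hochstenbach, and Plestenjak proved that,
for fixed $n \ge 2$, the smallest uniform determinantal representation of the
generic polynomial of degree $d$ in $n$ variables has size of order $d^{n/2}$.
We give a short, self-contained proof of this theorem. The lower bound is a
comparison of two dimensions. For the upper bound we evaluate the polynomial
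by division with remainder and Horner's rule, and record the steps as the rows
of a Hessenberg matrix. A single construction covers all $n \ge 2$ and all
fields, and it comes with explicit constants.
\end{abstract}

\noindent{\bf Key words.} Determinantal representation, Horner's rule,
Hessenberg matrix, baby steps and giant steps.

\smallskip
\noindent{\bf AMS subject classifications.} 13P15, 15A15, 65H04, 68Q17.

\section{Introduction and results} \label{sec:Intro}

Let $K$ be any field, and let
\[ p_{n,d}=\sum_{|\alpha| \le d} c_\alpha x^\alpha \]
be the generic polynomial of degree $d$ in $x=(x_1,\ldots,x_n)$. Here $\alpha$
runs over $\ZZ_{\ge 0}^n$, we use the standard multi-index notation, and the
coefficients $c_\alpha$ are themselves variables. A {\em uniform determinantal
representation} of $p_{n,d}$ is a square matrix with determinant $p_{n,d}$
whose entries are affine-linear in the $x_i$ and also affine-linear in the
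$c_\alpha$. One such matrix expresses every polynomial of degree at most $d$
as a determinant of affine-linear forms: it suffices to fill in the
coefficients.

Determinantal representations of individual polynomials are a classical topic
in {\em algebraic geometry} \cite{Dixon} and in {\em complexity theory}
\cite{Valiant}. The uniform variant comes from {\em scientific computing}.
Plestenjak and Hochstenbach \cite{PH} use such matrices to turn bivariate
polynomial systems into eigenvalue problems, and the cost of their method
grows quickly with the size of the matrices.

\begin{ex}[The binary quadric] \label{ex:Quadric}
Starting from $f_0=1$, compute
\begin{align*}
f_1&=xf_0, & f_4&=c_{01}f_0+c_{11}f_1+yf_3,\\
f_2&=xf_1, & f_5&=c_{00}f_0+c_{10}f_1+c_{20}f_2+yf_4.\\
f_3&=c_{02}f_0,
\end{align*}
Then $f_5=p_{2,2}$. Writing each of the five steps as a row gives
\[
p_{2,2}=\det
\begin{bmatrix}
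x      & -1     & 0      & 0  & 0 \\
0      & x      & -1     & 0  & 0 \\
c_{02} & 0      & 0      & -1 & 0 \\
c_{01} & c_{11} & 0      & y  & -1\\
c_{00} & c_{10} & c_{20} & 0  & y
\end{bmatrix}.
\]
All matrices constructed in this paper arise in this way.
\hfill $\clubsuit$
\end{ex}

Write $N^*(n,d)$ for the least size of a uniform determinantal representation
of $p_{n,d}$. The main theorem of Boralevi, van Doornmalen, Draisma,
Hochstenbach, and Plestenjak \cite[Thm.~1.3]{BDDHP} says that, for fixed
$n \ge 2$, this number lies between two positive multiples of $d^{n/2}$. We
reprove it in the following explicit form.

\begin{thm} \label{thm:Main}
Over any field $K$, and for all $n \ge 2$ and $d \ge 1$, we have
\[ \frac{1}{\sqrt{(n+1)!}} \; d^{n/2} \ \le \ N^*(n,d) \ \le \
3 \cdot 2^{n-1} \, d^{n/2}. \]
\end{thm}

The statement in \cite{BDDHP} nominally includes $d=0$. There $N^*(n,0)=1$, so
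the lower bound is trivial and no upper bound of this form can hold.

The only earlier proof that we know of is the one in \cite{BDDHP}. Its lower
bound comes from the cofactors of the part of the matrix that is free of the
$c_\alpha$. Its upper bound assembles a block matrix from two spaces of
polynomials that are ``connected to $1$'', and then has to find two small such
spaces whose product contains all monomials of degree at most $d$. For even
$n$ this is done by halving the set of variables. Odd $n$ is covered by a
second construction, credited there to Blokhuis: the exponents are split along
their even and odd binary digits, the two resulting fractal sets are made
connected by paths chosen according to $2$-adic valuations, and the total
length of these paths is estimated by a series that converges for $n>2$. The
proof below needs no connected spaces, no distinction between even and odd
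$n$, and no digit expansions. It simply evaluates $p_{n,d}$ and counts the
steps.

Our tools are all standard. Turning a computation into a determinant goes back
to Valiant \cite{Valiant}; see also \cite{MalodPortier}, and see \cite{PK} for
the Hessenberg form that we use. Splitting exponents into quotient and
remainder is the baby-step giant-step method of Paterson and Stockmeyer
\cite{PS}. Lovett \cite{Lovett} showed that
$\binom{n+d}{n}^{1/2}(nd)^{O(1)}$ multiplications suffice to evaluate any
polynomial of degree $d$ in $n$ variables. That result does not give
Theorem~\ref{thm:Main}, since it loses a power of $d$ and allows products of
arbitrary intermediate results. In our setting one may only multiply by
affine-linear forms, so a giant step can cost as much as $d$ ordinary steps.
The observation behind our proof is that this cost is harmless if one variable
is kept out of the splitting: each giant step is then attached to a run of
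Horner's rule in that variable, and the two together take $d+1$ steps.

Section~\ref{sec:Problem} fixes the definitions and proves the lower bound.
Section~\ref{sec:Rec} converts recurrences into determinants, and
Section~\ref{sec:Cons} gives the recurrence that proves the upper bound. In
Section~\ref{sec:Outlook} we compare the constants with those of \cite{BDDHP}.

\section{Problem formulation and lower bound} \label{sec:Problem}

We call a polynomial {\em bi-affine} if it lies in the $K$-span of the
monomials $1$, $x_i$, $c_\alpha$, and $c_\alpha x_i$. The following definition
is that of \cite{BDDHP}.

\begin{de}
A {\em uniform determinantal representation} of $p_{n,d}$ of {\em size} $N$ is
an $N \times N$-matrix $M=M(x,c)$ with bi-affine entries and
$\det(M)=p_{n,d}$. The least such $N$ is denoted by $N^*(n,d)$.
\end{de}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, lower bound]
Let $M$ be such a representation of size $N$. The map $a \mapsto M(x,a)$ sends
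coefficient vectors $a=(a_\alpha)_{|\alpha| \le d}$ over $K$ to
$N \times N$-matrices of affine-linear forms in $x$. It is affine-linear, and
it is injective because $\det M(x,a)=\sum_\alpha a_\alpha x^\alpha$ determines
$a$. Comparing the dimensions of target and source gives
\[ (n+1)N^2 \ge \binom{n+d}{n} \ge \frac{d^n}{n!}. \qedhere \]
\end{proof}

\section{Linear recurrences} \label{sec:Rec}

Here we make precise which computations can be recorded in a matrix, as was
done in Example~\ref{ex:Quadric}.

\begin{de}
A {\em recurrence with $N \ge 1$ steps} is a list of polynomials
$f_0=1,f_1,\ldots,f_N$ such that
\[ f_i=\sum_{j<i} \ell_{ij} f_j \qquad (i=1,\ldots,N) \]
with bi-affine coefficients $\ell_{ij}$.
\end{de}

\begin{lm} \label{lm:Hess}
If a recurrence with $N$ steps ends in $f_N=p_{n,d}$, then $N^*(n,d) \le N$.
\end{lm}

\begin{proof}
The $N \times N$-matrix
\[
M:=\begin{bmatrix}
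\ell_{10}    & -1           &        &                & \\
\ell_{20}    & \ell_{21}    & -1     &                & \\
\vdots       & \vdots       & \ddots & \ddots         & \\
\ell_{N-1,0} & \ell_{N-1,1} & \cdots & \ell_{N-1,N-2} & -1\\
\ell_{N0}    & \ell_{N1}    & \cdots & \ell_{N,N-2}   & \ell_{N,N-1}
\end{bmatrix},
\]
with zeros in the blank positions, has bi-affine entries and satisfies
$M \, (f_0,\ldots,f_{N-1})^T=(0,\ldots,0,f_N)^T$. As $f_0=1$, replacing the
first column of $M$ by $(0,\ldots,0,f_N)^T$ does not change the determinant.
Expand along this column. The one minor that is needed is triangular with
diagonal entries $-1$, so $\det(M)=(-1)^{N+1} f_N \, (-1)^{N-1}=f_N$.
\end{proof}

\section{The construction} \label{sec:Cons}

It remains to reach $p_{n,d}$ in few steps. We first illustrate the method in
a small case.

\begin{ex}[The binary cubic] \label{ex:Cubic}
Group the terms of $p_{2,3}$ by the quotient of the exponent of $x$ upon
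division by $2$, and write each group in Horner form with respect to $y$:
\begin{align*}
p_{2,3}={}&\Big[(c_{00}+c_{10}x)+y\big((c_{01}+c_{11}x)
           +y((c_{02}+c_{12}x)+y\,c_{03})\big)\Big]\\
          &+x^2\Big[(c_{20}+c_{30}x)+y\,c_{21}\Big].
\end{align*}
One step produces $x$. The first group then takes four Horner steps. The
second group also takes four steps: two Horner steps and two multiplications
by $x$. A final step adds the two groups.
\hfill $\clubsuit$
\end{ex}

In general we divide the exponents of all variables but one by an integer $t$.

\begin{prop} \label{prop:Cons}
Let $n \ge 2$, set $m:=n-1$, and let $t$ be any positive integer. Then
\[ N^*(n,d) \le t^m+(d+1)\,|Q|, \qquad \text{where }
Q:=\{q \in \ZZ_{\ge 0}^m \mid t|q| \le d\}. \]
\end{prop}

\begin{proof}
Write $z:=(x_1,\ldots,x_m)$, $y:=x_n$, and $R:=\{0,\ldots,t-1\}^m$, and put
$c_\alpha:=0$ for $|\alpha|>d$. By division with remainder, each
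$\alpha \in \ZZ_{\ge 0}^n$ is uniquely of the form $(tq+r,j)$ with
$q \in \ZZ_{\ge 0}^m$, $r \in R$, and $j \in \ZZ_{\ge 0}$. If $|\alpha| \le d$,
then $q \in Q$ and $j \le d-t|q|$. Hence
\begin{equation} \label{eq:Split}
p_{n,d}=\sum_{q \in Q} z^{tq} \sum_{j=0}^{d-t|q|} g_{q,j}\, y^j,
\qquad \text{where } g_{q,j}:=\sum_{r \in R} c_{(tq+r,j)}\, z^r.
\end{equation}
We turn this formula into a recurrence, starting from $f_0=1$.
\begin{enumerate}
\item List the monomials $z^r$ with $r \in R \setminus \{0\}$ in order of
weakly increasing degree. Each is a variable times an earlier term. This takes
$t^m-1$ steps.

\item For each $q \in Q$ in turn, set $e:=d-t|q|$ and apply Horner's rule:
append
\[ h_e:=g_{q,e}, \qquad h_j:=g_{q,j}+y\,h_{j+1} \quad (j=e-1,\ldots,0). \]
Each $h_j$ takes one step, because $g_{q,j}$ is a combination of the monomials
$z^r$, already listed, with coefficients $c_\alpha$. Then multiply
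$h_0=\sum_{j=0}^e g_{q,j}y^j$ by $z^{tq}$, one variable at a time. This
produces the $q$-th summand of \eqref{eq:Split} in $(e+1)+t|q|=d+1$ steps.

\item Add these $|Q|$ summands in one step.
\end{enumerate}
The recurrence has $t^m+(d+1)|Q|$ steps and ends in $p_{n,d}$, so
Lemma~\ref{lm:Hess} applies.
\end{proof}

The theorem follows by balancing the two terms.

\begin{proof}[Proof of Theorem~\ref{thm:Main}, upper bound]
Define the positive real number $\tau$ by $\tau^m=d^{n/2}$, and take
$t:=\lceil \tau \rceil$. Since $n \ge 2$ we have $n/2 \le m$, so
$1 \le \tau \le d$. Therefore $t \le 2\tau$ and
$|Q| \le (d/t+1)^m \le (2d/\tau)^m$. Proposition~\ref{prop:Cons} now gives
\[ N^*(n,d) \le (2\tau)^m+2d\,(2d/\tau)^m
=2^m d^{n/2}+2^{m+1} d^{n/2}=3 \cdot 2^{n-1} d^{n/2}. \qedhere \]
\end{proof}

\begin{re}
Every entry of the resulting matrix is $0$, $\pm 1$, or a single variable, and
each $c_\alpha$ occurs exactly once. In particular, the products $c_\alpha x_i$
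allowed by the definition are never used, and the same matrix works over every
field.
\end{re}

\section{Outlook} \label{sec:Outlook}

The proof of Theorem~\ref{thm:Main} is complete. We close by comparing the
constants that it yields with those in \cite{BDDHP}.
\begin{itemize}
\item For $n=2$, the choice $t=d+1$ gives size $2d+2$. The final addition is
then superfluous, and omitting it leaves, up to signs and the order of rows
and columns, the matrix of size $2d+1$ from \cite[Ex.~5.1]{BDDHP}. The size
$2d-1$ in \cite[Ex.~5.3]{BDDHP} is slightly better.

\item For fixed $n \ge 3$, take $t:=\lceil (d^n/m!)^{1/(2m)} \rceil$ in
Proposition~\ref{prop:Cons} and use the exact count
$|Q|=\binom{\lfloor d/t \rfloor+m}{m}$. As $n<2m$, both $t$ and $d/t$ tend to
infinity with $d$. Hence $t^m$ and $(d+1)|Q| \sim d^n/(m!\,t^m)$ are both
asymptotic to $(d^n/m!)^{1/2}$, and
\begin{equation} \label{eq:Limsup}
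\limsup_{d \to \infty} \frac{N^*(n,d)}{d^{n/2}} \le \frac{2}{\sqrt{(n-1)!}}.
\end{equation}
For even $n \ge 4$, this improves the constant $2/(n/2)!$ obtained in
\cite{BDDHP} by the factor $\big(\binom{n}{n/2}/n\big)^{1/2}$, which grows
exponentially with $n$.

\item For the lower bound, the longer argument in \cite{BDDHP} gives the
asymptotic constant $1/\sqrt{n \cdot n!}$, a little better than our
$1/\sqrt{(n+1)!}$. It differs from the right-hand side of \eqref{eq:Limsup} by
a factor of $2n$.
\end{itemize}
We do not know whether $N^*(n,d)/d^{n/2}$ converges as $d \to \infty$, a
question raised in \cite{BDDHP}. A more modest goal is to replace the factor
$2n$ by an absolute constant. Our recurrence leaves some room for this, since
it multiplies by each $z^{tq}$ separately and makes no use of the entries
$c_\alpha x_i$.

\end{document}
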